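\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\title{Counting induced subgraphs by size in Ramsey graphs and other dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an $n$-vertex graph $G$, let $N(x)$ be the number of induced subgraphs with exactly $x$ edges. Kwan, Sah, Sauermann and Sawhney proved the Erd\H os--McKay conjecture by estimating $N(x)$ up to a constant factor when $G$ is a Ramsey graph and $x$ is within $O(n^{3/2})$ of $e(G)/4$. We prove a ratio limit theorem that holds throughout the large deviation range: $N(y)=(1+o(1))N(x)$ whenever $x/e(G)$ is bounded away from $0$ and $1$ and $|y-x|=o(n)$.

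The Ramsey property is not needed. It is enough that $G$ be far from every blow-up of a graph of bounded size. As consequences, we determine the exponential order of $N(x)$ for all such graphs, and we obtain an asymptotic formula for $N(x)$ in dense regular quasirandom graphs, including Paley graphs.
\end{abstract}
\maketitle

\section{Introduction}

A set of vertices is \emph{homogeneous} if it spans a clique or an independent set. An $n$-vertex graph is \emph{$C$-Ramsey} if all its homogeneous sets have fewer than $C\log_2n$ vertices. Homogeneous sets of logarithmic size are unavoidable \cite{ES35}, and random graphs have none that are much larger \cite{Erd47}. A long line of work asks how much of the behaviour of a random graph is forced by the Ramsey property alone. It begins with the theorem of Erd\H os and Szemer\'edi \cite{ES72} that large $C$-Ramsey graphs have density bounded away from $0$ and $1$.

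Write $e(U)$ for the number of edges inside a vertex set $U$ of a graph $G$, and let
\[N(x)=|\{U\subseteq V(G): e(U)=x\}|.\]
Erd\H os and McKay (see \cite{Erd92}) conjectured that a $C$-Ramsey graph has $N(x)>0$ for all integers $0\le x\le\delta_Cn^2$. Calkin, Frieze and McKay \cite{CFM} confirmed this for random graphs, and Alon, Krivelevich and Sudakov \cite{AKS} did so for $x\le n^{\alpha_C}$. Following Narayanan, Sahasrabudhe and Tomon \cite{NST}, Kwan and Sudakov \cite{KSud} showed that $N(x)>0$ for $\Omega_C(n^2)$ values of $x$. The conjecture was proved by Kwan, Sah, Sauermann and Sawhney \cite{KSSS}. Their main theorem gives $N(x)\asymp 2^nn^{-3/2}$ when $x=e(G)/4+O(n^{3/2})$.

That paper leaves two questions about $N$. One is what happens for general $x$ \cite[Remark~1.4]{KSSS}, where $N(x)/2^n$ is exponentially small. The other is whether orders of magnitude can be replaced by asymptotics; a footnote in \cite[Section~12]{KSSS} suggests that this needs new ideas. Our first result addresses both.

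\begin{theorem}\label{thm:ramsey}
Fix $C>0$ and $0<\eta<1/2$. There is $K=K(C,\eta)$ such that the following holds for every $C$-Ramsey graph $G$ on sufficiently many vertices $n$. For all integers $x,y\in[\eta e(G),(1-\eta)e(G)]$, the numbers $N(x),N(y)$ are positive, and
\[|\log N(x)-\log N(y)|\le K\left(\frac{|x-y|}{n}+n^{-1/120}\right).\]
\end{theorem}

So not only does every size in this range occur, but consecutive sizes occur asymptotically equally often. Applying the positivity statement to induced subgraphs, and using \cite{AKS} for small $x$ as in \cite[Section~2]{KSSS}, one recovers the Erd\H os--McKay conjecture.

\subsection{Graphs far from blow-ups}
The conclusion of Theorem~\ref{thm:ramsey} can fail for dense graphs. For instance, a complete bipartite graph has $N(x)=0$ for every prime $x>n$. Our main theorem says that, among dense graphs, it can fail only near examples of bounded complexity.

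An \emph{$r$-blow-up} is a graph whose vertices can be divided into at most $r$ classes so that the adjacency of two distinct vertices depends only on their classes. Let $(G_n)$ be a sequence of graphs, where $G_n$ has $n$ vertices and $n$ runs through an infinite set. Call the sequence \emph{rough} if for every $r$ there is $\delta_r>0$ such that, for large $n$, at least $\delta_rn^2$ edges must be added or deleted to turn $G_n$ into an $r$-blow-up. Rough sequences are dense, since an empty graph is a blow-up. They include Ramsey graphs and quasirandom graphs, and also very structured graphs such as half-graphs.

Let $D(G)$ be the largest size of a set of vertices whose neighbourhoods pairwise differ in at least $n^{2/3}$ vertices. For a rough sequence, $D(G_n)\to\infty$ by Lemma~\ref{lem:frames}.

\begin{theorem}\label{thm:main}
Let $(G_n)$ be rough and fix $0<\eta<1/2$. There is $K$ such that the following holds for $G=G_n$ and large $n$. For all integers $x,y\in[\eta e(G),(1-\eta)e(G)]$, the numbers $N(x),N(y)$ are positive, and
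\[|\log N(x)-\log N(y)|\le K\left(\frac{|x-y|}{n}+D(G)^{-1/30}\right).\]
\end{theorem}

\begin{remark}
The scale $n$ is best possible, by Corollary~\ref{cor:paley} below. It is also not enough to be far from $r$-blow-ups for one fixed $r$. Indeed, take a balanced complete multipartite graph with $k\ge2$ parts, a prime $q>k$, and a uniformly random $U$. A Gauss sum computation gives $|\E\exp(2\pi i\,e(U)/q)|\to q^{-k/2}$. So $e(U)$ is not equidistributed modulo $q$, and $N(x+1)/N(x)$ does not tend to $1$ uniformly near $e(G)/4$.
\end{remark}

\subsection{Edge-statistics and asymptotic formulas}
Anticoncentration of $e(U)$ for a random vertex set $U$ in a Ramsey graph was studied in \cite{KST,KSau,KSSS}. Near the mean, we sharpen the estimate of \cite[Theorem~1.2]{KSSS} and extend it to all rough sequences.

\begin{theorem}\label{thm:central}
Let $(G_n)$ be rough, and fix $0<p<1$ and $\Lambda>0$. Let $U$ contain each vertex of $G=G_n$ independently with probability $p$. For integers $x,h$ with $|x-p^2e(G)|\le\Lambda n^{3/2}$ and $|h|\le n$, we have $\Pr[e(U)=x]\asymp n^{-3/2}$ and
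\[\Pr[e(U)=x+h]=\left(1+O\left(|h|/n+D(G)^{-1/30}\right)\right)\Pr[e(U)=x].\]
\end{theorem}

Theorem~\ref{thm:main} turns estimates for sums of $N$ over intervals into estimates for single values. We give two examples. The first determines $N(x)$ up to a subexponential factor, as asked for in \cite[Remark~1.4]{KSSS}. The formula is the mean-field one familiar from nonlinear large deviations \cite{CD}; what is new is that it holds at each single value of $x$. Let $\mathsf h(q)=-q\log q-(1-q)\log(1-q)$.

\begin{corollary}\label{cor:entropy}
In the setting of Theorem~\ref{thm:main}, uniformly in $x$,
\[\log N(x)=\max\Big\{\sum_v\mathsf h(q_v): \vec q\in[0,1]^{V(G)},\ \sum_{uv\in E(G)}q_uq_v=x\Big\}+o(n).\]
\end{corollary}

The second example is an asymptotic formula. It applies to Paley graphs, and it exhibits the superposition of Gaussians predicted near the mean in \cite[Section~3.1]{KSSS}.

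\begin{corollary}\label{cor:paley}
Fix $0<\rho<1$ and $0<\eta<1/2$. Let $G=G_n$ be $d$-regular, with $d/n\to\rho$ and with all eigenvalues but the largest being $o(n)$. Uniformly over integers $x\in[\eta e(G),(1-\eta)e(G)]$,
\[N(x)=(1+o(1))\sum_{s=0}^n\binom ns\frac1{\sqrt{2\pi}\,\sigma}\exp\left(-\frac{(x-\mu_s)^2}{2\sigma^2}\right),\]
where $\mu_s=e(G)\binom s2/\binom n2$, $\alpha=\sqrt{x/e(G)}$ and $\sigma^2=\frac12\rho(1-\rho)\alpha^2(1-\alpha)^2n^2$.
\end{corollary}

We do not treat sparse graphs or the range $x=o(n^2)$, and we give no asymptotic formula for a general rough sequence. The exponents $1/120$ and $1/30$ are not optimised.

\subsection{Proof ingredients and ideas}
The main new tool is a decoupling estimate that remains effective after a linear form has been restricted to a short interval. It builds on the decoupling method of Costello, Tao and Vu \cite{CTV}, on its use with disjoint tuples of rows by Kwan and Sauermann \cite{KSau}, and on Weyl-type bounds for quadratic forms as in Bentkus and G\"otze \cite{BG}. From \cite{KSSS} we use one theorem about Gaussian polynomials, and the idea of splitting the variables to combine a tail bound with anticoncentration. We also use McDonald's method of extracting fair coins from biased variables \cite{McD}.

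\subsection{Notation}
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The adjacency matrix of a graph is $A$, and $e(U,W)$ counts edges between disjoint sets $U,W$. For real $t$, let $\|t\|$ be the distance to the nearest integer and let $\ee(t)=\exp(2\pi it)$. We write $\one_v$ for a standard basis vector.

\section{Short deductions}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey} assuming Theorem~\ref{thm:main}]
In a large $C$-Ramsey graph, any $\sqrt n$ or more vertices induce a $2C$-Ramsey graph, whose density is bounded away from $0$ and $1$ by \cite{ES72}. A graph within $o(n^2)$ edges of an $r$-blow-up has $n/r$ vertices of density $o(1)$ or $1-o(1)$. So every sequence of $C$-Ramsey graphs is rough.

If $D(G)<n^{1/4}$, then for some vertex $v$ there are $n^{3/4}$ vertices whose neighbourhoods are within $n^{2/3}$ of that of $v$. A third of them are all adjacent, or all non-adjacent, to $v$. These induce density $1-o(1)$ or $o(1)$, which is impossible. So $D(G)\ge n^{1/4}$. If no single $K$ worked, a sequence of counterexamples with $K\to\infty$ would contradict Theorem~\ref{thm:main}.
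\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Write $e(\vec q)=\sum_{uv\in E(G)}q_uq_v$, and let $\Phi$ be the maximum in the statement. Sample $U$ using an optimal $\vec q$. By Chebyshev's inequality, with probability at least $1/2$ we have $|e(U)-x|\le n^{7/4}$ and the outcome $U$ has probability at most $\exp(-\Phi+n^{3/4})$. So at least $\frac12\exp(\Phi-n^{3/4})$ sets have $|e(U)-x|\le n^{7/4}$. Theorem~\ref{thm:main} gives $\log N(x)\ge\Phi-O(n^{3/4})$.

Conversely, fix a small $\eps>0$. The weak regularity lemma \cite{FK} gives a partition into $O_\eps(1)$ classes such that $|e(U)-e(\vec q)|\le\eps n^2$ for all $U$, where $q_v$ is the density of $U$ in the class of $v$. There are $n^{O_\eps(1)}$ possible $\vec q$, and each arises from at most $\exp(\sum_v\mathsf h(q_v))$ sets. Now
\[e((1-t)\vec q)=(1-t)^2e(\vec q),\qquad e((1-t)\vec q+t\one)\ge e(\vec q)+t^2(e(G)-e(\vec q)).\]
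If $e(U)=x$, one of the left-hand sides therefore equals $x$ for some $t=O(\sqrt\eps)$. Concavity gives $(1-t)\sum_v\mathsf h(q_v)\le\Phi$. Hence $\log N(x)\le\Phi+O(\sqrt\eps n)+O_\eps(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paley}]
By the expander mixing lemma, sets of linear size have density $\rho+o(1)$, so the sequence is rough. Let $M=A-(d/n)\one\one^\intercal$. Then $M\one=0$, the operator norm of $M$ is $o(n)$, and $\|M\|_{\mathrm F}^2=(\rho(1-\rho)+o(1))n^2$. If $U$ has indicator vector $\xi$, then
\[e(U)=d|U|^2/(2n)+P,\qquad P=\tfrac12\xi^\intercal M\xi=\tfrac12(\xi-\alpha\one)^\intercal M(\xi-\alpha\one).\]
Let $\xi$ have independent $\operatorname{Bernoulli}(\alpha)$ entries, and let $s_0=\lfloor\alpha n\rfloor$.

First fix $k$ and let $s=s_0+k$. The diagonal part of $P$ has variance $O(n)$. Applying Theorem~\ref{thm:MOO} to the rest and diagonalising shows that $(P-\E P)/\sigma$ is asymptotically standard normal. Obtain a uniformly random $s$-set by adding to $U$, or removing from it, a random set $S$ of the appropriate size. This changes $P$ by $\pm\one_S^\intercal M\xi+\frac12\one_S^\intercal M\one_S$. In probability, $|S|=O(\sqrt n)$, $\|M\xi\|_2=O(n)$ and $P=O(n)$. The first term is a sum of $|S|$ randomly chosen entries of $M\xi$, with conditional mean $O(\sqrt n)$ and variance $O(n^{3/2})$. The second is $o(n)$ in probability, since edge density is concentrated under random sampling. So for a random $s$-set, $(e(U)-\mu_s)/\sigma$ is asymptotically standard normal.

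Next let $|k|$ be large. If $|U|=s_0+k$ and $|e(U)-x|\le n$, then $|P|\gtrsim|k|n$. Divide the vertices into three nearly equal blocks, and write $P$ as a sum of six forms in $\xi-\alpha\one$, each omitting a block. One of these has size $\gtrsim|k|n$. By Theorem~\ref{thm:HW}, this has probability $O(e^{-K'|k|})$ for any fixed $K'$, once $n$ is large. Given the variables outside the omitted block, $|U|=s_0+k$ has probability $O(n^{-1/2})$. Each set of size $s_0+k$ has probability $\gtrsim e^{-O(|k|)}n^{-1/2}/\binom n{s_0}$. So the number of such $U$ is $O(e^{-|k|})\binom n{s_0}$.

Let $\widetilde N(x)$ be the sum in the statement; it has order $\binom n{s_0}/n$. For fixed $0<\eps<1$, the last two paragraphs give $\sum_{|y-x|\le\eps n}N(y)=(1+O(\eps)+o(1))\,2\eps n\widetilde N(x)$. By Theorem~\ref{thm:main}, the same holds with $N(x)$ in place of $\widetilde N(x)$. Now let $\eps\to0$.
\end{proof}

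\section{Proof discussion and outline}

The event $e(U)=x$ may be exponentially unlikely, so additive error bounds for a uniformly random $U$ are of no use. We therefore choose a small random set $I$ of linear size, fix $U$ outside $I$, and tilt the distribution inside $I$ so that $x$ becomes the mean. This leads to a problem about a product measure, which we now formulate.

\begin{definition}
An \emph{$(R,\gamma)$-frame in $(S,T)$} is a set of $R$ vertices of $S$ whose neighbourhoods in $T$ pairwise differ in at least $\gamma n$ vertices.
\end{definition}

\begin{definition}\label{def:system}
Fix $0<\kappa<1/2$ and positive constants $\gamma_R$. A \emph{system} consists of a graph on a set $I=I_1\sqcup\dots\sqcup I_6$ of at most $n$ vertices, numbers $p_v\in[\kappa,1-\kappa]$ and $\ell_v\in[0,n]$ for $v\in I$, and a number $D\le n$. We require, for all distinct $a,b$:
\begin{itemize}
\item[(S1)] at least $\kappa n$ vertices $v\in I_a$ have $\ell_v\ge\kappa n$;
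\item[(S2)] there are at least $\gamma_Rn$ disjoint $(R,\gamma_R)$-frames in $(I_a,I_b)$;
\item[(S3)] some $\lceil\kappa D\rceil$ vertices of $I_a$ have neighbourhoods in $I_b$ that pairwise differ in at least $\kappa n^{2/3}$ vertices.
\end{itemize}
Condition (S2) is required for $R=2^{10}$ and for one further value of $R$, which is determined in Section~\ref{sec:lower} by $\kappa$ and $\gamma_{2^{10}}$. For independent $\xi_v\sim\operatorname{Bernoulli}(p_v)$, put
\[L=\sum_v\ell_v(\xi_v-p_v),\qquad Q=\sum_{uv\in E}(\xi_u-p_u)(\xi_v-p_v),\qquad Y=L+Q.\]
We also require that $Y$ be integer-valued.
\end{definition}

In statements about systems, implicit constants may depend on $\kappa$ and the two relevant $\gamma_R$, and $n,D$ are large in terms of these.

\begin{proposition}\label{prop:local}
There is an absolute constant $c_*>0$ such that the following holds for every system and every real $\beta$ with $|\beta||I|\le c_*n$. The function
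\[g(h)=n^{3/2}\,\E\big[e^{-\beta L/n}\one_{Y=h}\big]\]
satisfies $g(h)\asymp1$ and $|g(h)-g(h')|\lesssim|h-h'|/n+D^{-1/30}$ for all integers $|h|,|h'|\le n$.
\end{proposition}

The difficulty, already present in \cite{KSSS}, is that $L$ has order $n^{3/2}$ and may lie close to a lattice of spacing comparable to $n$, while $Q$ has order only $n$. We avoid analysing the arithmetic of the $\ell_v$ by restricting $L$ to an interval of length $O(n)$. This has probability $O(n^{-1/2})$, and we prove Fourier estimates that retain this factor at every frequency. They give the upper bound and the smoothness of $g$. To show that $g$ has no zeros, we swap pairs of vertices with similar $\ell_v$ and compare with a Gaussian polynomial.

Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:fourier}--\ref{sec:lower} prove Proposition~\ref{prop:local}, and Section~\ref{sec:tilt} deduces Theorems~\ref{thm:main} and~\ref{thm:central}.

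\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}
We use the Chernoff, Hoeffding and bounded differences inequalities freely. We also use the following case of the Kolmogorov--Rogozin inequality \cite{Rog}. Suppose the $\zeta_v$ are independent, and each takes each of the values $0,1$ with probability $\gtrsim1$. If $\gtrsim n$ of the coefficients $a_v$ are $\gtrsim n$, then
\begin{equation}\label{eq:LO}
\sup_t\Pr\Big[\Big|\sum_va_v\zeta_v-t\Big|\le3n\Big]\lesssim n^{-1/2}.
\end{equation}

\begin{theorem}[Hanson--Wright inequality \cite{RV}]\label{thm:HW}
There is an absolute constant $c>0$ such that, if $z$ has independent centred entries in $[-1,1]$, then for every matrix $M$ and $t\ge0$,
\[\Pr\big[|z^\intercal Mz-\E z^\intercal Mz|\ge t\big]\le2\exp\big(-c\min\{t^2/\|M\|_{\mathrm F}^2,\ t/\|M\|_{\mathrm{op}}\}\big).\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.1]{MOO}}]\label{thm:MOO}
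Let $P=\sum_{|S|\le2}c_S\prod_{i\in S}z_i$ and $\sigma^2=\sum_{S\ne\emptyset}c_S^2>0$, and suppose $\sum_{S\ni i}c_S^2\le\tau\sigma^2$ for all $i$. Let the $z_i$ be independent, with mean $0$, variance $1$ and bounded third absolute moments. Replacing them by standard Gaussians changes the distribution function of $P$ by $O(\tau^{1/16})$, uniformly.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.2(2)]{KSSS}}]\label{thm:gauss}
Let $P$ be a polynomial of degree at most $2$ in independent standard Gaussians, with standard deviation $\sigma>0$. Suppose that the symmetric matrix of its quadratic part has a nonnegative eigenvalue of maximum absolute value. Then $\Pr[P-\E P\in[u,u+\eps]]\gtrsim_B\eps/\sigma$ whenever $0\le u\le B\sigma$ and $0\le\eps\le\sigma$.
\end{theorem}

\subsection{Basic facts about dense graphs}

\begin{lemma}\label{lem:frames}
Let $(G_n)$ be rough. For each $R$ there is $\gamma>0$ such that, for large $n$, there are at least $\gamma n$ disjoint $(R,\gamma)$-frames in $(V(G_n),V(G_n))$.
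\end{lemma}

\begin{proof}
Suppose a maximal family of disjoint frames has fewer than $\gamma n$ members, and let $V_0$ be its union. The other vertices contain no frame. So they can be divided into fewer than $R$ classes $V_i$, within each of which neighbourhoods differ in at most $2\gamma n$ vertices. Two independent random entries of the $V_i\times V_j$ block of $A$ differ with probability at most $2\gamma n(1/|V_i|+1/|V_j|)$. Hence the block can be made constant by changing at most $2\gamma n(|V_i|+|V_j|)$ entries. Doing so, and deleting the edges that meet $V_0$, gives an $R$-blow-up after at most $5R\gamma n^2$ changes. This is impossible for small $\gamma$.
\end{proof}

\begin{lemma}\label{lem:cuts}
Fix $\alpha,\eta>0$. There is $c>0$ such that the following holds for large $n$. If $G$ has vertex set $V$ of size $n$, $e(G)\ge\alpha n^2$ and $\eta e(G)\le x\le(1-\eta)e(G)$, then
\[|\{U:e(U,V\setminus U)\le cn^2\}|\le e^{-cn}\sum_{|y-x|\le n}N(y).\]
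\end{lemma}

\begin{proof}
Let $b=\alpha\eta/4$, and let $S$ be the set of vertices of degree at least $bn$. At most $bn^2$ edges meet $V\setminus S$. Fix $W\subseteq V\setminus S$. Along any maximal chain of subsets $T\subseteq S$, the number $e(W\cup T)$ passes from below $x$ to above $x$ in steps of at most $n$. So the chain contains a set $T$ with $|e(W\cup T)-x|\le n$. Any such $T$ has $e(T)\ge2bn^2$ and $e(S)-e(T)\ge2bn^2$, so $|T|,|S\setminus T|\ge2bn$. It therefore lies on a random maximal chain with probability at most $2^{-2bn}$. This shows that the sum in the statement is at least $2^{n-|S|+2bn}$.

Now suppose $e(U,V\setminus U)\le cn^2$. All but $8cn/b$ vertices of $S$ have at least three quarters of their neighbours on their own side of the cut. Sample $k$ random vertices, and guess the side of each $v\in S$ by a majority vote among its sampled neighbours. By Hoeffding's inequality, some sample gives at most $\eps n$ wrong guesses, where $\eps=8c/b+e^{-b^2k/8}$. So there are at most $(2n)^k\sum_{i\le\eps n}\binom ni$ possibilities for $U\cap S$. This is at most $2^{bn}$ if $k$ is a large constant and $c$ is small.
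\end{proof}

\subsection{Distance-to-integer estimates}
For $\tau\in\mathbb R/\mathbb Z$, define
\[H(\tau)=\min_{q\ge1}\,(q+n\|q\tau\|),\]
where $q$ ranges over integers. Dirichlet's theorem gives $H(\tau)\le2\sqrt n$, and clearly $H(\tau)\le mH(m\tau)$ for positive integers $m$. The set $\{H\le T\}$ has measure at most $2T^2/n$. Summing dyadically, for $T\ge1$ we get
\begin{equation}\label{eq:height}
\int_{H\ge T}H(\tau)^{-4}\,d\tau\lesssim T^{-2}/n.
\end{equation}

\begin{lemma}\label{lem:weyl}
Fix $c>0$. Let $S$ be a sum of between $cn$ and $n$ independent symmetric variables, each taking each of the values $-1,0,1$ with probability at least $c$ and no other values. Then $\E\exp(-cn\|\tau S+\alpha\|^2)\lesssim_c1/H(\tau)$ for all $\tau,\alpha$.
\end{lemma}

\begin{proof}
Let $m=\sqrt n$. The lattice $\{(z,\tau z-w):z,w\in\mathbb Z\}$ has determinant $1$. Any two of its points in the box $[-m,m]\times[-1/(4m),1/(4m)]$ have determinant at most $1/2$, so they are parallel. Thus the lattice points in the box are the multiples $i\lambda$, $|i|\le j$, of one vector $\lambda$. If $j\ge1$, then $\lambda$ shows that $H(\tau)\le5m/(4j)$. So the box has $O(m/H(\tau))$ lattice points.

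Taking differences, an interval of length $m$ contains $O(m/H(\tau))$ integers $z$ for which $\tau z$ lies in a given arc of length $1/(4m)$. Hence $\exp(-cn\|\tau z+\alpha\|^2)$ sums to $O(m/H(\tau))$ over such an interval. It remains to note that $\Pr[S=z]\lesssim m^{-1}\exp(-\Omega(z^2/n))$. To see this, split $S$ into two halves. If $S=z$, one half has absolute value at least $|z|/2$, while the other has point probabilities $O(1/m)$.
\end{proof}

\section{Characteristic function estimates in a window}\label{sec:fourier}

In Sections~\ref{sec:fourier}--\ref{sec:lower} we work with a fixed system.

\begin{lemma}\label{lem:window}
Let $\Psi$ be a real $C^2$ function supported in an interval of length $2$, with $|\Psi|,|\Psi'|,|\Psi''|\le1$. Fix $a\ne b$, condition on any outcome of $\xi$ outside $I_a\cup I_b$, and let $\varphi(\tau)=\E[\Psi(L/n)\ee(\tau Y)]$. Then:
\begin{enumerate}
\item $|\varphi(\tau)|\lesssim n^{-1/2}H(\tau)^{-4}$ for all $\tau$;
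\item $|\varphi(\tau)|\lesssim n^{-1/2}(\nu D)^{-1/2}$ if $\|\tau\|\ge\nu\ge n^{-1/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: decoupling.} Call the vertices of $I_a$ rows and those of $I_b$ columns. Let $\xi'$ be an independent copy of $\xi$ on the columns, and put
\[\zeta_v=\xi_v-\xi_v',\qquad s_u=\sum_{v\in I_b}A_{uv}\zeta_v,\qquad\Delta=\sum_{v\in I_b}\ell_v\zeta_v.\]
Each $\zeta_v$ is symmetric, and takes each of the values $-1,0,1$ with probability at least $\kappa/2$. Writing $\E_a$ for expectation over the row variables, Cauchy--Schwarz gives
\[|\varphi(\tau)|^2\le\E\Big|\E_a\Big[\Psi(L/n)\Psi((L-\Delta)/n)\,\ee\Big(\tau\sum_{u\in I_a}s_u\xi_u\Big)\Big]\Big|.\]
The function $t\mapsto\Psi(t)\Psi(t-\Delta/n)$ vanishes unless $|\Delta|\le2n$, and its Fourier transform at $\theta$ is $O(1/(1+\theta^2))$. Also $|\E\,\ee(t\xi_u)|\le\exp(-4\kappa\|t\|^2)$. So Fourier inversion gives
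\[|\varphi(\tau)|^2\lesssim\E\left[\one_{|\Delta|\le2n}\int_{\mathbb R}\frac{e^{-4\kappa E_\theta}}{1+\theta^2}\,d\theta\right],\qquad E_\theta=\sum_{u\in I_a}\|\tau s_u+\theta\ell_u/n\|^2.\]

Let $\Theta$ be a closed interval of length $\rho\le1$, and let $E_\Theta=\min_{\theta\in\Theta}E_\theta$. Take $m=\lceil\kappa n\rceil$ rows with $\ell_u\ge\kappa n$. By convexity, $e^{-\kappa E_\theta}$ is at most the average of $\exp(-\kappa m\|\tau s_u+\theta\ell_u/n\|^2)$ over these rows. Each of these functions has integral $O(n^{-1/2})$ over $\Theta$. Hence $\int_\Theta e^{-4\kappa E_\theta}d\theta\lesssim n^{-1/2}e^{-\kappa E_\Theta}$. Covering $\mathbb R$ by such intervals, we obtain
\begin{equation}\label{eq:decoupled}
|\varphi(\tau)|^2\lesssim\rho^{-1}n^{-1/2}\sup_\Theta\E\big[\one_{|\Delta|\le2n}\,e^{-\kappa E_\Theta}\big].
\end{equation}

\emph{Step 2: proof of (1).} Let $R=2^{10}$ and $\gamma=\gamma_R$, and take $\lceil\gamma n\rceil$ disjoint frames of rows. For a frame $F$, define $E^F_\Theta$ like $E_\Theta$, but summing only over $u\in F$. Then $E_\Theta\ge\sum_FE^F_\Theta$. By convexity again, it suffices to prove for one frame $F$ that
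\begin{equation}\label{eq:oneframe}
\E\big[\one_{|\Delta|\le2n}\exp(-\kappa\gamma nE^F_\Theta)\big]\lesssim n^{-1/2}H(\tau)^{-8},
\end{equation}
where $\rho$ is a small absolute constant.

The \emph{pattern} of a column $v$ is $(A_{uv})_{u\in F}$. Call a pattern popular if at least $2^{-R}\gamma n$ columns have it. Any two rows of $F$ are distinguished by a popular pattern. A zero-one matrix of rank $r$ has at most $2^r$ distinct rows, so the popular patterns span a real space of dimension at least $10$. By (S1), some pattern $\pi_0$ belongs to at least $2^{-R}\kappa n$ columns with $\ell_v\ge\kappa n$. Choose popular patterns $\pi_1,\dots,\pi_9$ that are linearly independent modulo $\pi_0$. There are then vectors $w_1,\dots,w_9\in\mathbb Z^F$ and a positive integer $m_0$ such that
\[w_i\cdot\pi_0=0,\qquad w_i\cdot\pi_j=m_0\one_{i=j}\qquad(1\le i,j\le9).\]
There are finitely many possible patterns, so these can be bounded by absolute constants.

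Condition on $\zeta_v$ for all columns whose pattern is not one of $\pi_0,\dots,\pi_9$. Let $S_i$ be the sum of $\zeta_v$ over the columns with pattern $\pi_i$. Taking the integer combinations of rows given by the $w_i$, we get
\[\sum_{u\in F}\|\tau s_u+\theta\ell_u/n\|^2\gtrsim\sum_{i=1}^9\|t_i+\theta\lambda_i\|^2.\]
Here $t_i$ is $\tau m_0S_i$ plus a constant, and $\lambda_i=\sum_{u\in F}w_{i,u}\ell_u/n=O(1)$. Choose $\rho$ so that $\rho|\lambda_i|\le1/2$ always holds, and relabel so that $|\lambda_9|$ is largest.

Let $\theta_*\in\Theta$ minimise $\|t_9+\theta\lambda_9\|$; it depends only on $S_9$. For every $\theta\in\Theta$ and every $i$,
\[|(\theta-\theta_*)\lambda_i|\le|(\theta-\theta_*)\lambda_9|=\|(\theta-\theta_*)\lambda_9\|\le2\|t_9+\theta\lambda_9\|.\]
It follows that $E^F_\Theta\gtrsim\sum_{i=1}^8\|t_i+\theta_*\lambda_i\|^2$. This lower bound does not involve the columns with pattern $\pi_0$. Averaging over these first, \eqref{eq:LO} gives a factor $O(n^{-1/2})$ for the event $|\Delta|\le2n$. Then condition on $S_9$ and apply Lemma~\ref{lem:weyl} to the independent sums $S_1,\dots,S_8$. This gives a factor $O(H(m_0\tau)^{-8})=O(H(\tau)^{-8})$, and proves \eqref{eq:oneframe}.

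\emph{Step 3: proof of (2).} Take $\rho=\nu/2$ in \eqref{eq:decoupled}, fix $\Theta$, and call $\zeta$ \emph{resonant} if $E_\Theta\le\sqrt n$. Other $\zeta$ contribute at most $e^{-\kappa\sqrt n}$ to the expectation. Let $F$ be a set of $\lceil\kappa D\rceil$ columns as in (S3).

No two resonant vectors differ by $\one_v-\one_{v'}$ with distinct $v,v'\in F$. Otherwise there would be $\theta,\theta'\in\Theta$ with
\[\sum_{u\in I_a}\|\tau(A_{uv}-A_{uv'})+(\theta-\theta')\ell_u/n\|^2\le4\sqrt n.\]
But at least $\kappa n^{2/3}$ terms of this sum are at least $\nu^2/4\ge n^{-1/10}/4$.

So for a fixed sign $\sigma$, the vectors $\zeta+\sigma\one_v$ with $\zeta$ resonant, $v\in F$ and $\zeta_v\ne\sigma$ are all distinct. Each is at least $\kappa/2$ times as likely as $\zeta$, and its value of $\Delta$ differs from that of $\zeta$ by at most $n$. For every $\zeta$, one of the two signs has $\zeta_v\ne\sigma$ for at least half of the $v\in F$. Therefore
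\[\Pr[\zeta\text{ is resonant and }|\Delta|\le2n]\lesssim D^{-1}\Pr[|\Delta|\le3n]\lesssim D^{-1}n^{-1/2},\]
by \eqref{eq:LO}. Substituting into \eqref{eq:decoupled} proves (2).
\end{proof}

\section{Upper bounds and smoothness}\label{sec:smooth}

Group the parts into three blocks $I_1\cup I_2$, $I_3\cup I_4$ and $I_5\cup I_6$. Write $Q$ as a sum of six forms, according to the blocks containing the ends of each edge. Each of these forms omits a block. By Theorem~\ref{thm:HW}, each exceeds $t$ in absolute value with probability $O(\exp(-c_0t/|I|))$, for an absolute constant $c_0>0$. Set
\[c_*=c_0/24,\qquad\mu=c_0n/(6|I|).\]
Then $\mu\asymp1$, and the hypothesis of Proposition~\ref{prop:local} says that $|\beta|\le\mu/4$.

Fix a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\chi(t-j)=1$. Put $\Psi_j(t)=\chi(t-j)e^{-\beta t}$ and
\[g_j(h)=n^{3/2}\,\E[\Psi_j(L/n)\one_{Y=h}],\]
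so that $g=\sum_jg_j$.

\begin{lemma}\label{lem:smooth}
For integers $|h|\le3n$ we have $g_j(h)\lesssim e^{-3\mu|j|/4}$, and so $g(h)\lesssim1$. For integers $|h|,|h'|\le2n$ we have $|g(h)-g(h')|\lesssim|h-h'|/n+D^{-1/30}$. The implicit constants depend only on $\kappa$ and $\gamma_{2^{10}}$.
\end{lemma}

\begin{proof}
The function $\Psi_j$ and its first two derivatives are $O(e^{\mu|j|/4})$. Condition on all variables outside one block. By Fourier inversion on $\mathbb Z$, Lemma~\ref{lem:window}(1) and \eqref{eq:height}, the conditional expectation of $\Psi_j(L/n)\one_{Y=h}$ is $O(e^{\mu|j|/4}n^{-3/2})$.

If this random variable is nonzero and $|h|\le3n$, then $|Q|\ge(|j|-4)n$. So one of the six forms has absolute value at least $(|j|-4)n/6$. For each form, this event has probability $O(e^{-\mu|j|})$ and is determined by the variables outside a block. This proves the first assertion.

For the second, let $\varphi_j(\tau)=\E[\Psi_j(L/n)\ee(\tau Y)]$, $T=D^{1/40}$ and $\eps=D^{-1/20}$. For real $s$, define
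\[f_j(s)=n^{3/2}\int_{|\tau|\le T/n}\ee(-\tau ns)\varphi_j(\tau)\,d\tau.\]
On this interval $H(\tau)=1+n|\tau|$. So Lemma~\ref{lem:window}(1) shows that $f_j'$ and $f_j''$ are $O(e^{\mu|j|/4})$.

Any other $\tau\in\mathbb R/\mathbb Z$ with $H(\tau)\le T$ has $\|\tau\|\ge1/(2T)$, and these $\tau$ have measure at most $2T^2/n$. We use Lemma~\ref{lem:window}(2) for them, and Lemma~\ref{lem:window}(1) with \eqref{eq:height} when $H(\tau)>T$. This gives
\begin{equation}\label{eq:approx}
|g_j(h)-f_j(h/n)|\lesssim e^{\mu|j|/4}\big(T^{5/2}D^{-1/2}+T^{-2}\big)\lesssim\eps e^{\mu|j|/4}.
\end{equation}

Suppose $e^{\mu|j|}\le1/\eps$. The first assertion, \eqref{eq:approx} and the bound on $f_j'$ show that $|f_j|\lesssim e^{-3\mu|j|/4}$ on $[-3,3]$. By Taylor's theorem, for $|s|\le2$ and $0<t\le1$,
\[|f_j'(s)|\lesssim t^{-1}e^{-3\mu|j|/4}+te^{\mu|j|/4}.\]
Taking $t=e^{-\mu|j|/2}$ gives $|f_j'(s)|\lesssim e^{-\mu|j|/4}$. Hence
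\[|g_j(h)-g_j(h')|\lesssim e^{-\mu|j|/4}|h-h'|/n+\eps e^{\mu|j|/4}.\]
Sum this over such $j$, and use the first assertion for the other $j$. The total is $O(|h-h'|/n+\eps^{3/4})$, and $\eps^{3/4}\le D^{-1/30}$.
\end{proof}

\section{Lower bounds via swaps}\label{sec:lower}

By a \emph{matching} we mean a collection $\cM$ of disjoint ordered pairs of vertices in $I_2\cup I_3$; the pairs need not be edges. For pairs $i=(y,z)$ and $j=(y',z')$, put
\[\Delta_i=\ell_y-\ell_z,\qquad b_{ij}=\tfrac14(A_{yy'}-A_{yz'}-A_{zy'}+A_{zz'}).\]

\begin{lemma}\label{lem:swaps}
For each $M\ge2$ there is $\theta=\theta(M)\in(0,1)$, depending only on $M$, $\kappa$ and $\gamma_{2^{10}}$, with the following property. Suppose a matching $\cM$ has $\sum_i\Delta_i^2\le Mn^2$ and $\max_i|\Delta_i|\le\theta n$, and that either
\begin{itemize}
\item[(a)] $\sum_{i<j}b_{ij}^2\ge n^2/M$, or
\item[(b)] $\sum_i\Delta_i^2\ge n^2$ and $|\cM|\le\theta n$.
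\end{itemize}
Then $\Pr[Y=h]\gtrsim_Mn^{-3/2}$ for all integers $|h|\le n$.
\end{lemma}

\begin{proof}
Implicit constants in this proof may depend on $M$, but not on $\theta$.

\emph{Step 1: sampling.} We generate $\xi$ as follows. Each pair $(y,z)\in\cM$ is independently \emph{active} with probability $2\kappa^2$. For an active pair $i$, set $\xi_y=(1+x_i)/2$ and $\xi_z=(1-x_i)/2$, where $x_i$ is a uniform sign. Each vertex $v\in I_1$ with $\ell_v\ge\kappa n$ is independently \emph{fair} with probability $2\kappa$. If there are $m$ fair vertices, order them randomly, choose $k_0\sim\operatorname{Bin}(m,1/2)$, and give the value $1$ to exactly the first $k_0$ of them. Since $p_v\in[\kappa,1-\kappa]$, the remaining variables can be sampled so that $\xi$ has the correct distribution.

Let $\cF$ consist of all this information except $k_0$ and the signs $x_i$. Let $\omega^k$ be the conditional mean of $\xi$ given $\cF$ and $k_0=k$, and let $r^k=A(\omega^k-\vec p)$. Under this conditioning,
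\begin{equation}\label{eq:subcube}
Y=m_k+\sum_ia_i^kx_i+\sum_{i<j}b_{ij}x_ix_j,\qquad a^k_{(y,z)}=\tfrac12(\ell_y-\ell_z+r^k_y-r^k_z),
\end{equation}
where the sums are over active pairs and $m_k$ is the conditional mean of $Y$. If $v$ is the $(k+1)$th fair vertex, then $m_{k+1}-m_k=\ell_v+r^k_v$. Also $|r^{k+1}_u-r^k_u|\le1$ for every $u$.

\emph{Step 2: placing the mean.} The variables $m_{k_0}$ and $r_u^{k_0}$ are conditional expectations of $Y$ and $(A(\xi-\vec p))_u$. So $\E m_{k_0}^2\lesssim n^3$ and $\E(r_u^{k_0})^2\le n$, and $r_u^{k_0}$ obeys the Hoeffding tail bound for a sum of $n$ bounded terms. Thus, for a large absolute constant $T$, with probability at least $0.9$ we have $m\ge\kappa^2n$, and $k=k_0$ satisfies
\begin{equation}\label{eq:typical}
|k-m/2|\le T\sqrt n,\quad|m_k|\le Tn^{3/2},\quad\max_u|r^k_u|\le n^{2/3},\quad\sum_{u\in\bigcup\cM}(r^k_u)^2\le Tn|\cM|.
\end{equation}
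By Chebyshev's inequality, if $\theta$ is small, the following also holds with probability at least $0.9$. In case (a), the active pairs have $\sum b_{ij}^2\ge\kappa^4n^2/M$. In case (b), they have $\sum\Delta_i^2\ge\kappa^2n^2$. So with probability at least $0.8$, the outcome $\cF$ has this property, has $m\ge\kappa^2n$, and admits some $k=k_1$ satisfying \eqref{eq:typical}. Fix such an $\cF$.

Consider the $k$ with $|k-k_1|\le(5T/\kappa)\sqrt n$. Each has $\Pr[k_0=k\mid\cF]\gtrsim n^{-1/2}$, and each has $\kappa n/2\le m_{k+1}-m_k\le2n$. So this range contains values $k_+$ and $k_-$ with
\[0\le h-m_{k_+}\le2n,\qquad0\le m_{k_-}-h\le2n.\]
Throughout the range, $\max_u|r^k_u|\lesssim n^{2/3}$ and $\sum_{u\in\bigcup\cM}(r^k_u)^2\lesssim n|\cM|$. It follows that the polynomial \eqref{eq:subcube} has variance $\asymp n^2$. (For the lower bound in case (b), the terms involving $r^k$ change the norm of $(a_i^k)_i$ by only $O(\sqrt\theta n)$.) Moreover, $(a_i^k)^2+\sum_jb_{ij}^2\lesssim\theta^2n^2$ for each active $i$.

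\emph{Step 3: Gaussian comparison.} The quadratic part of \eqref{eq:subcube} does not depend on $k$. Either it or its negative satisfies the eigenvalue condition in Theorem~\ref{thm:gauss}. Take $k=k_+$ or $k=k_-$ accordingly. By Theorems~\ref{thm:MOO} and~\ref{thm:gauss}, for small $\eps>0$ the conditional probability of $|Y-h|\le\eps n$ is at least $\Omega(\eps)-O(\theta^{1/8})$. Therefore
\[\sqrt n\Pr[|Y-h|\le\eps n]\ge c_1\eps-C_1\theta^{1/8},\]
for positive constants $c_1,C_1$ independent of $\eps$ and $\theta$. On the other hand, Lemma~\ref{lem:smooth} with $\beta=0$ gives
\[\sqrt n\Pr[|Y-h|\le\eps n]\le3\eps\big(n^{3/2}\Pr[Y=h]+O(\eps+D^{-1/30})\big).\]
Choose $\eps$ small, then $\theta$ small in terms of $\eps$, and recall that $D$ is large. We obtain $n^{3/2}\Pr[Y=h]\ge c_1/6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Lemma~\ref{lem:smooth}, only the bound $g(h)\gtrsim1$ remains. Let $\theta=\theta(2)$ and $t=\lceil1/\theta\rceil$. Divide each of $I_2,I_3$ into $t$ classes, within which the values $\ell_v$ differ by at most $\theta n$. We first find a matching whose pairs lie within classes and which has $\sum b_{ij}^2\gtrsim n^2$.

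Let $R=t2^t+1$; this is the second value of $R$ in (S2). Put $\gamma=\gamma_R$. Let the \emph{type} of $y\in I_2$ record its class and, for each class $Z$ of $I_3$, whether $y$ is adjacent to more than half of $Z$. Each of our $\gamma n$ disjoint frames in $(I_2,I_3)$ contains two vertices $y,z$ of the same type. Put one such pair from each frame into $\cM$.

For such a pair, after possibly exchanging $y$ and $z$, there is a class $Z$ of $I_3$ on which $v\mapsto A_{yv}-A_{zv}$ equals $1$ at least $\gamma n/(2t)$ times. Since $y,z$ have the same type, it equals $1$ on at most half of $Z$. So it takes different values on at least $(\gamma n/(2t))^2$ pairs of vertices in $Z$. Now add to $\cM$ a uniformly random maximum collection of disjoint pairs in each class of $I_3$. Each pair within a class is chosen with probability at least $1/n$. So the expected number of nonzero $b_{ij}$ is $\gtrsim n^2$, and some outcome has $\sum b_{ij}^2\gtrsim n^2$.

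Suppose $\sum\Delta_i^2\ge2n^2/\theta$. Take pairs in decreasing order of $|\Delta_i|$ until the sum of squares first reaches $n^2$. This uses at most $\theta n$ pairs, and the sum is then at most $2n^2$. So Lemma~\ref{lem:swaps}(b) applies with $M=2$. If instead $\sum\Delta_i^2<2n^2/\theta$, discard the $O(\sqrt n)$ pairs with $|\Delta_i|>n^{3/4}$. This reduces $\sum b_{ij}^2$ by $O(n^{3/2})$, so Lemma~\ref{lem:swaps}(a) applies with a large constant $M$. In both cases $\Pr[Y=h]\gtrsim n^{-3/2}$.

Finally, Lemma~\ref{lem:smooth} with $\beta=0$ gives $\Pr[Y=h,\ |L|>Bn]\lesssim e^{-3\mu B/4}n^{-3/2}$. For a large constant $B$ this is at most half of $\Pr[Y=h]$. Hence $g(h)\ge\frac12e^{-|\beta|B}n^{3/2}\Pr[Y=h]\gtrsim1$.
\end{proof}

\section{Tilting}\label{sec:tilt}

Let $(G_n)$ be rough, and write $G=G_n$, $V=V(G)$ and $D=D(G)$. Let $\phi(t)=1/(1+e^{-t})$. For a constant $0<\delta\le1$, consider the random partition $V=I_1\sqcup\dots\sqcup I_6\sqcup J$ in which each vertex independently goes to each $I_a$ with probability $\delta/6$. Write $I=V\setminus J$.

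By Lemma~\ref{lem:frames} and the Chernoff bound, (S2) holds with probability $1-e^{-\Omega(n)}$ for each fixed $R$. Here $\gamma_R$ depends only on $R$, $\delta$ and the sequence. Similarly, if $\kappa\le\delta/12$, then (S3) holds with probability $1-O(1/D)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Roughness gives $e(G)\ge\alpha n^2$ for some constant $\alpha>0$. Apply Lemma~\ref{lem:cuts} to obtain $c$, which we may take to be at most $\alpha\eta/2$. Let $\Sigma$ be the number of sets $U$ with $e(U,V\setminus U)\le cn^2$. Put $B=8/c$, and fix $\delta<\min\{c/16,\ c_*/(2B)\}$.

\emph{Step 1: conditioning.} Let $x\ge cn^2$ be an integer. For $W\subseteq J$, let $N_W(y)$ count the sets $U$ with $U\cap J=W$ and $e(U)=y$. For $v\in I$, let $d_v$ be the number of neighbours of $v$ in $W$. Say that $W$ is \emph{good} for the partition if $|I|\le2\delta n$, conditions (S2) and (S3) hold, $\sum_{v\in I_a}d_v\ge c\delta n^2/12$ for each $a$, and
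\begin{equation}\label{eq:room}
e(W)+c\delta n^2/2\le x\le e(W\cup I)-c\delta n^2/2.
\end{equation}
The constant $\kappa$ for (S3) is fixed in Step~2, in terms of $c$ and $\delta$ only.

Fix $U$ with $e(U)=x$ and $e(U,V\setminus U)>cn^2$, and let $W=U\cap J$. We have
\[x-e(W)\ge e(U\cap I,W),\qquad e(W\cup I)-x\ge e(I\setminus U,W),\qquad\sum_{v\in I_a}d_v\ge e(U\cap I_a,W).\]
Over the random partition, the first two right-hand sides have mean at least $\delta(1-\delta)cn^2$. The third has mean at least $\delta(1-\delta)cn^2/3$. Moving one vertex changes each of them by at most $n$. By the bounded differences inequality, $W$ is good with probability $1-O(1/D)$.

\emph{Step 2: making $x$ the mean.} Fix a partition and a good $W$. For $|\beta|\le B$, consider the equations
\[p_v=\phi(\beta\ell_v/n),\qquad\ell_v=d_v+\sum_{u\in I}A_{uv}p_u\qquad(v\in I).\]
They define a contraction of $[0,1]^I$ in the supremum norm, because $B|I|/(4n)<1$. So they have a unique solution $\vec p$, which is continuous in $\beta$. Let
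\[X(\vec p)=e(W)+\sum_{v\in I}d_vp_v+\sum_{uv\in E(G[I])}p_up_v.\]
At $\beta=B$ we have $d_v(1-p_v)\le d_ve^{-Bd_v/n}\le n/B$. Hence
\[e(W\cup I)-X(\vec p)\le|I|n/B+|I|^2<c\delta n^2/2.\]
In the same way, $X(\vec p)-e(W)<c\delta n^2/2$ at $\beta=-B$. By \eqref{eq:room}, some $\beta\in[-B,B]$ has $X(\vec p)=x$.

Let $\kappa=\min\{\phi(-B),\,c\delta/24\}$. Then $p_v\in[\kappa,1-\kappa]$, and (S1) follows from $d_v\le\ell_v\le n$. The union of $W$ with the support of $\xi$ spans exactly $x+L+Q$ edges. So we have a system, and $|\beta||I|\le c_*n$. The probability of each outcome $\xi$ is proportional to $e^{\beta L/n}$. Therefore $N_W(x+h)$ is proportional to $g(h)$, as a function of $h$. By Proposition~\ref{prop:local}, there is a constant $K_0$ such that
\[N_W(x+h)\ge\exp\big(-K_0(|h|/n+D^{-1/30})\big)N_W(x)\qquad(|h|\le n).\]

\emph{Step 3: averaging.} Sum this inequality over good $W$ and average over the partition. By Step~1, after increasing $K_0$,
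\begin{equation}\label{eq:final}
N(x+h)\ge\exp\big(-K_0(|h|/n+D^{-1/30})\big)\,(N(x)-\Sigma)\qquad(x\ge cn^2,\ |h|\le n).
\end{equation}

Now let $x\in[\eta e(G),(1-\eta)e(G)]$, and let $x^*$ maximise $N(y)$ over $|y-x|\le n$. Then $x^*\ge cn^2$. Lemma~\ref{lem:cuts} gives $1\le\Sigma\le(2n+1)e^{-cn}N(x^*)$. Applying \eqref{eq:final} at $x^*$ shows that $N(x)\gtrsim N(x^*)>0$. Consequently $\Sigma=O(ne^{-cn})N(x)$.

So \eqref{eq:final}, applied at both $x$ and $y$, proves the theorem when $|x-y|\le n$. For larger distances, pass from $x$ to $y$ in at most $2|x-y|/n$ steps of length at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Take $\delta=1$, so that $I=V$. Fix a partition satisfying (S2) and (S3) in which each part has degree sum $\gtrsim n^2$. For small $|\beta|$, let $\vec p$ be the unique solution of
\[p_v=\phi\big(\phi^{-1}(p)+\beta\ell_v/n\big),\qquad\ell_v=\sum_uA_{uv}p_u.\]
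Then $\ell_v\asymp\deg v$, so (S1) holds. Also $p_v-p$ has the sign of $\beta$ and has order $|\beta|\deg(v)/n$. Thus
\[\sum_{uv\in E(G)}p_up_v-p^2e(G)=\tfrac12\sum_v(p_v-p)(\ell_v+p\deg v)\]
has the sign of $\beta$ and has order $|\beta|n^2$. By continuity, some $\beta=O(n^{-1/2})$ has $\sum_{uv\in E(G)}p_up_v=x$, and this gives a system.

The density of the law of $U$ with respect to the law of $\xi$ is $e^{-\beta L/n}/Z$, where $Z=\E e^{-\beta L/n}$. Jensen's inequality and Hoeffding's lemma give $1\le Z\le e^{\beta^2n/8}=O(1)$. Since $\Pr[e(U)=x+h]=n^{-3/2}g(h)/Z$, the theorem follows from Proposition~\ref{prop:local}.
\end{proof}

\end{document}
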